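# Maximizing Monotone Submodular Functions under a Knapsack Constraint with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotone submodular maximization under a knapsack constraint when an adversary changes the function in every round and the learner sees only a noisy value of the set it plays. We give a polynomial-time algorithm that never exceeds the budget. Its expected reward is at least $1-1/e$ times that of the best fixed feasible set, minus a polynomial in the number of elements that does not depend on the horizon. The ratio $1-1/e$ is optimal. To our knowledge, earlier algorithms for this problem either met the budget only in expectation or had ratio at most $1/e$.

We also obtain the ratio $1-c/e-\epsilon$, which is optimal up to $\epsilon$, for functions of curvature at most $c$ under a matroid and any fixed number of knapsack constraints. As an application, we treat repeated influence maximization with a budget in each round.

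## 1 Introduction

We consider the following online problem. The learner knows a ground set $E$ of $n\ge2$ elements and a family $\mathcal F\subseteq 2^E$ of feasible sets. In round $t=1,\dots,T$, an adversary chooses a monotone submodular function $f_t:2^E\to[0,1]$, possibly depending on the earlier rounds. Without seeing $f_t$, the learner plays a set $S_t\in\mathcal F$. It then observes a number $R_t\in[0,1]$ whose mean, given everything that has happened so far, is $f_t(S_t)$. The *$\alpha$-regret* of the learner is
$$
\mathbf E\Bigl[\alpha\cdot \mathrm{OPT}-\sum_{t=1}^T f_t(S_t)\Bigr],\qquad\text{where}\quad \mathrm{OPT}=\max_{O\in\mathcal F}\sum_{t=1}^T f_t(O).
$$
Our main interest is the knapsack constraint $\mathcal F=\{S: w(S)\le 1\}$, where $w:E\to\mathbb R_+$ and $w(S)=\sum_{u\in S}w(u)$.

Offline, the optimal ratio for this constraint is $1-1/e$ [15, 22]. Streeter and Golovin [21] reached this ratio online, but their sets satisfy the budget only in expectation. Nie et al. [16] reached it with a strict budget and regret $\tilde O(T^{2/3})$, but only when all the functions $f_t$ are equal. For an adversary and a strict budget, the best ratio we know to have been stated is $1/e$, due to Quinn and Aggarwal [19], whose result also allows non-monotone rewards.

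We show that the offline ratio can be attained against an adversary with a strict budget. Throughout, $k$ denotes the largest size of a feasible set.

**Theorem 1.1.** *There is an algorithm that, given $w:E\to\mathbb R_+$, plays only sets $S$ with $w(S)\le1$ and has $(1-1/e)$-regret $O(k^3n^6\log n)$ for every $T$. It does not need to know $T$. After $O(n^3)$ time for initialization, each round takes $O(n(k+\log n))$ time.*

Our second result handles more constraints and gives a better ratio for functions that are close to linear. A function $f$ has *curvature at most $c$* if $f(E)-f(E-u)\ge(1-c)(f(\{u\})-f(\emptyset))$ for all $u\in E$. Every monotone submodular function has curvature at most $1$.

**Theorem 1.2.** *Let $\mathcal F$ consist of the independent sets $S$ of a matroid that satisfy $w_i(S)\le1$ for $i=1,\dots,d$, where $d\ge1$ and $w_i:E\to\mathbb R_+$. There is an algorithm that, given an independence oracle, the weights, $c\in[0,1]$ and $\epsilon\in(0,1)$, plays only sets in $\mathcal F$ and has the following guarantee. If every $f_t$ has curvature at most $c$, then for every $T$ its $(1-c/e-\epsilon)$-regret is at most*
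$$n^{O(d\,\epsilon^{-3}\log(2d/\epsilon))}.$$
*Initialization takes this much time, up to a polynomial factor. Round $t$ takes expected time polynomial in the input length, $1/\epsilon$ and $\log t$.*

Neither $1-1/e$ nor $1-c/e$ can be increased by a constant, even if we allow unlimited computation and regret $\mathrm{poly}(n)\,T^{1-\nu}$ for a fixed $\nu>0$. Indeed, run such a learner on the fixed function $f/f(E)$ for polynomially many rounds and return the best set played. This is an offline algorithm with polynomially many value queries and almost the same ratio. It is therefore subject to the lower bounds for a cardinality constraint [15, 23, 24]. We have not tried to optimize the dependence of the regret on $n$.

### 1.1 Proof technique

A common way to learn a submodular function is to keep a fractional vector $x$, play a random set determined by $x$, and update $x$ by online linear optimization. The update needs estimates of marginal values. With bandit feedback, we obtain these by playing sets of the form $S$ and $S+u$, so these sets must be feasible too. Under a knapsack constraint, this conflicts with using the whole budget.

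We reserve room for exactly one element. Let $O$ be the best set in hindsight. We guess its two most valuable elements $Y$ and the weight $h$ of the heaviest remaining element. We allow only further elements of weight at most $h$, and we work with the budget $B=1-w(Y)-h$. There are $O(n^3)$ guesses, and the list of guesses does not depend on the rewards.

The main step is a sampling process for each guess. It draws elements one at a time, while a *clock* runs from $1/e$ to $1$ at a speed set by their weights. Before the clock reaches $1$, the drawn elements weigh less than $B$, so any allowed element can still be added. We tilt the drawing probabilities so that the expected gain of a step, weighted by the clock, equals the expected advance of the clock times a linear function of $x$. Summing over the steps gives a linear bound with no rounding loss.

This bound credits $Y$ with its full value. The extra credit exceeds the value of the element that we left out, and the resulting ratio is $1-1/e+1/(10k)$. The surplus pays for all exploration, which is why the regret does not grow with $T$.

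For Theorem 1.2, we use a random process of matroid exchanges instead. We suspend insertions whenever some knapsack is nearly full. The process is then always feasible, and the suspensions cost only the probability of being in such a state. For the curvature, we write $f=g+\ell$ with $\ell$ linear and lose almost nothing on $\ell$.

### 1.2 Related work

For adversarial bandit feedback, sublinear $(1-1/e)$-regret is known for a cardinality constraint [17, 21], for partition matroids [25], and for general matroids [19, 26]. With full information, Harvey, Liaw and Soma [9] obtained the ratio $1-c/e-\epsilon$ for a matroid. We know of no earlier bandit result with the optimal ratio for a matroid together with strict budgets.

The closest work is that of Quinn and Aggarwal [19]. Building on [18], they introduced *feasible linearizations* and showed that any surplus in the ratio yields regret independent of $T$. Section 3 adapts their framework to a union of linearizations, and we claim no novelty for that principle. Our contribution is the two constructions in Sections 4 and 5.

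These constructions also use earlier ideas.

- Weighting marginal values by time goes back to the non-oblivious potential of Filmus and Ward [4]. Nikolaou and Terzi [17] apply such weights to independent draws under a cardinality constraint. Our clock process extends this to unequal weights.
- Guessing two elements is known to suffice offline [3, 13], and setting aside the heaviest optimal element appears in [3, 27].
- The Poisson exchange process is due to Ganz Rozenman et al. [6], with deletion moves in [12]. Wan and Zhang [26] drive it by a fractional vector and probe it with independent sets. We add the suspension rule and its analysis.
- Guessing a few elements so that the rest are small follows [2, 14].
- Splitting off a linear part to get the ratio $1-c/e$ is due to Sviridenko, Vondrák and Ward [23] for a matroid and to Yoshida [28] for a knapsack. We use the split by singleton values from [10].

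One can also approximate knapsack constraints by a family of partition matroids [8, 30]. Together with a learner for matroids, this is a natural route to the ratio $1-1/e-\epsilon$. However, the size of the family is a polynomial whose degree grows as $\epsilon$ decreases, so this route does not give Theorem 1.1. In the setting of Theorem 1.2, it leads to the intersection of two matroids.

### 1.3 Organization

Section 2 collects notation and standard facts. Section 3 reduces both theorems to the construction of certain families of samplers. Sections 4 and 5 construct these families. Section 6 gives the application.

## 2 Preliminaries

We write $S+u$ for $S\cup\{u\}$ and $S-u$ for $S\setminus\{u\}$. The symbol $\bot$ stands for no element, so $S-\bot=S$ and $w(\bot)=0$. The vector $\mathbf 1_S$ is the indicator of $S$, and $\|\cdot\|$ is the Euclidean norm. Elementary operations on reals and uniform sampling have unit cost. We delete elements that lie in no feasible set, so every singleton is feasible.

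Let $f_S(u)=f(S+u)-f(S)$, which is $0$ for $u\in S$. All set functions below are nonnegative, but we do not assume $f(\emptyset)=0$. A monotone submodular function satisfies
$$
\sum_{u\in A}f_S(u)\ \ge\ f(S\cup A)-f(S)\qquad\text{for all } S,A\subseteq E. \tag{1}
$$

**Lemma 2.1.** *Let $f$ be monotone submodular and let $|O|\ge m\ge1$. There is a set $Y\subseteq O$ of size $m$ such that $f_Y(o)\le f(Y)/m$ for all $o\in O\setminus Y$.*

*Proof.* Build $Y$ by adding $m$ times an element of $O$ with the largest marginal value. By submodularity, each of the $m$ gains is at least $f_Y(o)$. The gains sum to at most $f(Y)$. ∎

The next lemma gives the usual bounds for gradient ascent [29] and exponential weights [5]. Both hold for every sequence of inputs.

**Lemma 2.2.** *Let $\eta>0$.*

*(i) Let $P\subseteq[0,1]^E$ be convex and compact, with $x_1=0\in P$. Suppose that $x_{t+1}\in P$ is within distance $1/(4\sqrt n\,t^2)$ of the projection of $x_t+\eta v_t$ onto $P$. Then for all $y\in P$,*
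$$\sum_t\Bigl(\langle v_t,y-x_t\rangle-\frac\eta2\|v_t\|^2\Bigr)\le\frac{\|y\|^2+1}{2\eta}.$$

*(ii) Let $r_t\in[0,1/\eta]^M$, and let $p_t$ be the distribution with $p_t(i)\propto\exp(\eta\sum_{s<t}r_s(i))$. Then for all $i$,*
$$\sum_t r_t(i)\le\sum_t\sum_j p_t(j)\bigl(r_t(j)+\eta\, r_t(j)^2\bigr)+\frac{\ln M}{\eta}.$$

*Proof.* (i) Projection does not increase the distance to $y$, and $P$ has diameter at most $\sqrt n$. Hence $\|x_{t+1}-y\|^2\le\|x_t+\eta v_t-y\|^2+1/(2t^2)$. Expand the square and sum over $t$.

(ii) We have $e^s\le1+s+s^2$ for $|s|\le1$. Thus, in round $t$, the logarithm of the total weight grows by at most $\eta\sum_jp_t(j)(r_t(j)+\eta\, r_t(j)^2)$. It starts at $\ln M$ and ends at no less than $\eta\sum_t r_t(i)$. ∎

We use two algorithmic facts about the polytope of a matroid, that is, the convex hull of its independent sets. It has a polynomial-time separation oracle, and any point in it can be written in polynomial time as a convex combination of independent sets [7, 20]. We also need an exchange map.

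**Lemma 2.3.** *For independent sets $A$ and $I$ of a matroid, one can compute in polynomial time a map $\pi=\pi_{A,I}:I\to A\cup\{\bot\}$ such that*

- *$\pi(u)=u$ for $u\in A\cap I$,*
- *each element of $A$ has at most one preimage, and*
- *$A-\pi(u)+u$ is independent for every $u\in I$.*

*Proof.* Extend $A$ and $I$ to bases $\hat A$ and $\hat I$. By Brualdi's theorem [1], there is a bijection $\hat\pi:\hat I\to\hat A$ that fixes $\hat A\cap\hat I$ and makes every $\hat A-\hat\pi(u)+u$ a base. It can be found by bipartite matching. Put $\pi(u)=\hat\pi(u)$ if $\hat\pi(u)\in A$, and $\pi(u)=\bot$ otherwise. ∎

## 3 Reduction

In this section, we derive Theorems 1.1 and 1.2 from two statements that involve no learning. The first definition is a form of the feasible linearization of [19].

**Definition 3.1.** A *sampler* consists of a convex compact set $P\subseteq[0,1]^E$ containing $0$ and two randomized procedures that do not access the reward function. For $x\in P$:

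- $\mathrm{Play}(x)$ returns a set $S\in\mathcal F$.
- $\mathrm{Probe}(x)$ returns a set $Q\in\mathcal F$ and a vector $v\in\mathbb R^E$ with $\|v\|_1\le2n$.

For a set function $f$ and $y\in P$, we define
$$
\mathrm{val}_f(x)=\mathbf E[f(S)],\qquad \nabla_f(x)=\mathbf E[f(Q)\,v],\qquad C_f(x,y)=\mathrm{val}_f(x)+\langle\nabla_f(x),y-x\rangle .
$$

**Definition 3.2.** Let $\beta\in(0,1]$. Samplers with domains $P_1,\dots,P_M$ form a *$\beta$-cover* for a class of functions if the following holds for some fixed $\tau\in(0,1]$, where $\mathcal Y=\{\tau\mathbf 1_A:A\in\mathcal F\}$. For all $f_1,\dots,f_T$ in the class and all $O\in\mathcal F$, there are an index $i$ and a vector $y\in\mathcal Y\cap P_i$ such that
$$
\sum_t C^i_{f_t}(x_t,y)\ \ge\ \beta\sum_t f_t(O)\qquad\text{for all }x_1,\dots,x_T\in P_i .
$$
Here the superscript $i$ refers to the $i$-th sampler.

**Theorem 3.3.** *A knapsack constraint with positive weights has a $(1-\frac1e+\frac1{10k})$-cover for monotone submodular functions, with $O(n^3)$ samplers. Playing and probing take $O(nk)$ time, and exact projection onto a domain takes $O(n\log n)$ time.*

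**Theorem 3.4.** *Let $\mathcal F$ be as in Theorem 1.2 and let $\delta\in(0,1/7)$. There is a $(1-c/e-5\delta)$-cover for monotone submodular functions of curvature at most $c$, with $n^{O(d\,\delta^{-3}\log(d/\delta))}$ samplers. Playing and probing take expected polynomial time, and each domain is a polytope with a polynomial-time separation oracle.*

These theorems are proved in Sections 4 and 5. The following algorithm turns a cover into a learner.

> **Algorithm 1: Learner.** The input is a cover with $M$ samplers and $\gamma\in(0,1/2]$.
>
> Set $\kappa=2M/\gamma$, $\eta=\gamma^2/(48n^3M)$, and $x^i_1=0$ for all $i$. In round $t$, let $p_t(i)\propto\exp(\eta\sum_{s<t}r_s(i))$ and do one of the following.
>
> 1. With probability $1-\gamma$, draw $i$ from $p_t$ and play the set $\mathrm{Play}_i(x^i_t)$.
> 2. With probability $\gamma/2$, draw $i$ uniformly, play the set $\mathrm{Play}_i(x^i_t)$, and set $r_t(i)=\kappa R_t$.
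> 3. With probability $\gamma/2$, draw $i$ uniformly, draw $(Q,v)$ from $\mathrm{Probe}_i(x^i_t)$, play $Q$, and set $v^i_t=\kappa R_tv$. Let $x^i_{t+1}$ be the projection of $x^i_t+\eta v^i_t$ onto $P_i$, to the accuracy in Lemma 2.2.
>
> All other $r_t(j)$ and $v^j_t$ are zero, and all other points stay unchanged.

**Theorem 3.5.** *Given a $\beta$-cover for a class of monotone submodular functions that contains every $f_t$, Algorithm 1 plays only feasible sets. Its $(\beta-2\gamma)$-regret is at most $48n^3MD/\gamma^2$, where $D=2\ln M+k\ln(n+1)+k$.*

*Proof.* Feasibility holds by Definition 3.1. Let $\mathbf E_t$ denote expectation conditioned on the earlier rounds and on $f_t$, and put $F_t=f_t(E)$. Since $f_t(E)\le\sum_uf_t(\{u\})$ and singletons are feasible,
$$\sum_tF_t\le n\cdot\mathrm{OPT}. \tag{2}$$
Let $K=2n\kappa$ and $\Lambda=K^2\gamma/M=16n^2M/\gamma$. Then $\eta K\le1/2$ and $3\eta\Lambda n=\gamma$.

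Fix $i$ and $y\in\mathcal Y\cap P_i$. Write $C_t=C^i_{f_t}(x_t^i,y)$ and
$$
Z_t=r_t(i)+\langle v^i_t,y-x^i_t\rangle-\frac\eta2\|v^i_t\|^2 .
$$
By the choice of $\kappa$, we have $\mathbf E_t[r_t(i)]=\mathrm{val}^i_{f_t}(x_t^i)$ and $\mathbf E_t[v^i_t]=\nabla^i_{f_t}(x^i_t)$.

Let $J_t$ indicate that round $t$ uses step 2 or step 3 with the index $i$. This has probability $\gamma/M$. At most one of $r_t(i)$ and $v_t^i$ is nonzero, and both $r_t(i)$ and $\|v^i_t\|_1$ are at most $KR_tJ_t$. Hence $|Z_t|\le\frac54KR_tJ_t$, and in particular $|\eta Z_t|\le1$. Since $R_t^2\le R_t$, we also have $\mathbf E_t[K^2R_t^2J_t]\le\Lambda F_t$. It follows that
$$
\mathbf E_t[Z_t]\ge C_t-\frac\eta2\Lambda F_t,\qquad \mathbf E_t[Z_t^2]\le2\Lambda F_t,
$$
and therefore
$$
\mathbf E_t[e^{-\eta Z_t}]\le1-\eta\,\mathbf E_t[Z_t]+\eta^2\,\mathbf E_t[Z_t^2]\le\exp\Bigl(-\eta C_t+\frac52\eta^2\Lambda F_t\Bigr).
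$$
Thus $\exp\bigl(\eta\sum_t(C_t-Z_t-\frac52\eta\Lambda F_t)\bigr)$ has expectation at most $1$. There are at most $M(n+1)^k$ pairs $(i,y)$. Summing over them and applying Jensen's inequality gives
$$
\mathbf E\Bigl[\max_{i,y}\sum_t\Bigl(C_t-Z_t-\frac52\eta\Lambda F_t\Bigr)\Bigr]\le\frac{\ln M+k\ln(n+1)}\eta. \tag{3}
$$

Next, $\|y\|^2\le k$ and $\eta\, r_t(j)\le1$. By both parts of Lemma 2.2, every pair $(i,y)$ satisfies
$$
\sum_tZ_t\le\sum_t\sum_jp_t(j)\bigl(r_t(j)+\eta\, r_t(j)^2\bigr)+\frac{\ln M+k}\eta. \tag{4}
$$
Let $V_t=\sum_jp_t(j)\,\mathrm{val}^j_{f_t}(x^j_t)$. We have $\mathbf E_t[r_t(j)^2]\le\kappa F_t\le\Lambda F_t/2$. So the $t$-th term on the right of (4) has conditional expectation at most $V_t+\eta\Lambda F_t/2$.

By the definition of a cover, $\beta\cdot\mathrm{OPT}\le\max_{i,y}\sum_tC_t$ on every run. Combining this with (2), (3) and (4), we get
$$
\beta\,\mathbf E[\mathrm{OPT}]\le\mathbf E\Bigl[\sum_tV_t\Bigr]+3\eta\Lambda\,\mathbf E\Bigl[\sum_tF_t\Bigr]+\frac D\eta\le\mathbf E\Bigl[\sum_tV_t\Bigr]+\gamma\,\mathbf E[\mathrm{OPT}]+\frac D\eta .
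$$
Step 1 alone gives $\mathbf E_t[f_t(S_t)]\ge(1-\gamma)V_t$. The claim follows because $(1-\gamma)(\beta-\gamma)\ge\beta-2\gamma$. ∎

We can now prove the two main theorems.

*Proof of Theorem 1.1.* Add the elements of weight zero to every set played. This leaves an instance with positive weights, monotone submodular rewards and the same $\mathrm{OPT}$, and it does not increase $n$ or $k$. Apply Theorem 3.5 to the cover of Theorem 3.3 with $\gamma=1/(20k)$. Then $\beta-2\gamma=1-1/e$, $M=O(n^3)$ and $D=O(k\log n)$, which gives the regret bound.

Each round runs one sampler and changes at most one point or one weight. We keep the weights in a binary tree, so sampling from $p_t$ takes $O(\log n)$ time. We allocate a point only when it is first used. The time bounds follow. ∎

*Proof of Theorem 1.2.* Apply Theorem 3.5 to the cover of Theorem 3.4 with $\delta=\gamma=\epsilon/7$. The ellipsoid method [7] computes the approximate projection in round $t$ in time polynomial in the input length, $1/\epsilon$ and $\log t$. ∎

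## 4 Proof of Theorem 3.3

Section 4.1 defines the samplers and shows that they are feasible. Section 4.2 proves the linear bound, and Section 4.3 chooses the right sampler for a given optimal set.

### 4.1 The clock process

Fix a set $Y$ of two elements and a value $h\in\{w(u):u\in E\}$ such that $B=1-w(Y)-h$ is positive. Define
$$
U=\{u\notin Y:w(u)\le h\},\qquad P=\{x\in[0,1]^E:\ x\text{ is supported on }U,\ \langle w,x\rangle\le B\}.
$$

> **Algorithm 2: Clock$(x)$.** Start with $S=Y$ and $\varphi=1/e$. While $\varphi<1$, do the following.
>
> 1. For $u\in U\setminus S$, let $a(u)=\min\{w(u)/B,\ 1-\varphi\}$. Let $\rho=\sum_{u\in U\setminus S}x(u)a(u)$.
> 2. Draw one item from $(U\setminus S)\cup\{\bot\}$, with probabilities proportional to
> $$x(u)(1-a(u))\ \text{ for }u\in U\setminus S,\qquad \frac{(1-\rho)\varphi}{1-\varphi}\ \text{ for }\bot .$$
> 3. If $u$ is drawn, set $S\leftarrow S+u$ and $\varphi\leftarrow\varphi/(1-a(u))$. If $\bot$ is drawn, set $\varphi\leftarrow1$.

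The draw is well defined. Indeed, $\rho\le\langle w,x\rangle/B\le1$ and $1-a(u)\ge\varphi>0$. The weights in step 2 are not all zero, because $\rho=1$ forces $x(u)>0$ for some $u\in U\setminus S$. The clock $\varphi$ increases strictly and never exceeds $1$.

Let $(S_j,\varphi_j)$ be the state after $j$ steps, and let $N$ be the number of steps. Thus $\varphi_0=1/e$ and $\varphi_N=1$. For $\xi\in[1/e,1)$, let $S(\xi)=S_{j-1}$, where $j$ is the index with $\varphi_{j-1}\le\xi<\varphi_j$.

**Lemma 4.1.** *The set $S_N$ is feasible, and so is $S(\xi)+u$ for all $\xi\in[1/e,1)$ and $u\in U$.*

*Proof.* Suppose that $\varphi_j<1$. Drawing $\bot$, or an element with $a(u)=1-\varphi$, sets the clock to $1$. So each of the first $j$ steps drew an element with $a(u)=w(u)/B$. Hence
$$
1>\varphi_j=\frac1e\prod_{u\in S_j\setminus Y}\Bigl(1-\frac{w(u)}B\Bigr)^{-1}\ge\exp\Bigl(-1+\frac{w(S_j\setminus Y)}B\Bigr).
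$$
This gives $w(S_j\setminus Y)<B$, and so $w(S_j+u)<w(Y)+B+h=1$ for all $u\in U$. Finally, $S_N$ is $S_{N-1}$ with at most one element of $U$ added. ∎

The procedure $\mathrm{Play}(x)$ runs Algorithm 2 and returns $S_N$.

The procedure $\mathrm{Probe}(x)$ runs Algorithm 2 and draws $u\in E$, $\xi\in[1/e,1)$ and $\sigma\in\{+1,-1\}$ uniformly and independently. If $u\notin U$, it returns $(Y,0)$. Otherwise it returns
$$
Q=\begin{cases}S(\xi)+u&\text{if }\sigma=+1,\\ S(\xi)&\text{if }\sigma=-1,\end{cases}\qquad v=2n\Bigl(1-\frac1e\Bigr)\sigma\,\mathbf 1_{\{u\}}.
$$
By Lemma 4.1, this defines a sampler. The vector $\nabla_f(x)$ vanishes outside $U$, and
$$
\nabla_f(x)(u)=\int_{1/e}^1\mathbf E\bigl[f_{S(\xi)}(u)\bigr]\,d\xi\qquad\text{for }u\in U. \tag{5}
$$

### 4.2 The linear bound

The probabilities in Algorithm 2 were chosen to make the following identity exact.

**Lemma 4.2.** *Condition on a state $(S,\varphi)$ with $\varphi<1$, and let $(S',\varphi')$ be the next state. For every set function $f$,*
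$$
\mathbf E\bigl[\varphi'\,(f(S')-f(S))\bigr]=\mathbf E[\varphi'-\varphi]\cdot\sum_{u\in U}x(u)f_S(u).
$$

*Proof.* Let $Z$ be the sum of the weights in step 2. Drawing $u$ advances the clock by $\varphi\, a(u)/(1-a(u))$, and drawing $\bot$ advances it by $1-\varphi$. Hence
$$
\mathbf E[\varphi'-\varphi]=\sum_{u\in U\setminus S}\frac{x(u)a(u)\varphi}Z+\frac{(1-\rho)\varphi}Z=\frac\varphi Z .
$$
On the other hand,
$$
\mathbf E\bigl[\varphi'(f(S')-f(S))\bigr]=\sum_{u\in U\setminus S}\frac{x(u)(1-a(u))}Z\cdot\frac\varphi{1-a(u)}\,f_S(u)=\frac\varphi Z\sum_{u\in U}x(u)f_S(u),
$$
where we used $f_S(u)=0$ for $u\in S$. ∎

**Lemma 4.3.** *Let $f$ be monotone submodular, and let $O'\subseteq U$ satisfy $w(O')\le B$. For every $x\in P$,*
$$
C_f(x,\mathbf 1_{O'})\ge\Bigl(1-\frac1e\Bigr)f(Y\cup O')+\frac1e f(Y).
$$

*Proof.* Put $X=\int_{1/e}^1\mathbf E[f(S(\xi))]\,d\xi$. The number of steps is bounded, so we can sum Lemma 4.2 over all steps. With (5), we get
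$$
\langle\nabla_f(x),x\rangle=\mathbf E\Bigl[\sum_{j=1}^N(\varphi_j-\varphi_{j-1})\sum_{u\in U}x(u)f_{S_{j-1}}(u)\Bigr]=\mathbf E\Bigl[\sum_{j=1}^N\varphi_j\bigl(f(S_j)-f(S_{j-1})\bigr)\Bigr].
$$
Summation by parts shows that the last sum equals
$$
f(S_N)-\frac1ef(Y)-\sum_{j=1}^N(\varphi_j-\varphi_{j-1})f(S_{j-1}).
$$
Therefore
$$
\mathrm{val}_f(x)-\langle\nabla_f(x),x\rangle=\frac1ef(Y)+X .
$$
Since $Y\subseteq S(\xi)$, inequality (1) and monotonicity give
$$
\langle\nabla_f(x),\mathbf 1_{O'}\rangle\ge\int_{1/e}^1\mathbf E\bigl[f(Y\cup O')-f(S(\xi))\bigr]\,d\xi=\Bigl(1-\frac1e\Bigr)f(Y\cup O')-X .
$$
Adding the last two displays proves the lemma. ∎

### 4.3 Putting things together

*Proof of Theorem 3.3.* We take the samplers of Section 4.1 for all pairs $(Y,h)$. For each feasible set $O$ with $|O|\le3$, we add a sampler with domain $\{0\}$ that plays $O$ and probes $(O,0)$. This gives $O(n^3)$ samplers. We set $\tau=1$.

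Fix $f_1,\dots,f_T$ and $O\in\mathcal F$, and let $\bar f=\sum_tf_t$. If $|O|\le3$, then the sampler of $O$ has $C_{f_t}(0,0)=f_t(O)$, which suffices.

Otherwise, apply Lemma 2.1 to $\bar f$ with $m=2$ to obtain $Y\subseteq O$. Let $o^*$ be a heaviest element of $O\setminus Y$. Put $h=w(o^*)$ and $O'=(O\setminus Y)-o^*$. Then $O'\subseteq U$ and $0<w(O')\le B$. So $(Y,h)$ is one of our pairs, and $\mathbf 1_{O'}\in P$.

Every $o\in O\setminus Y$ has $\bar f_Y(o)\le\bar f(Y)/2$. By submodularity,
$$
\bar f(Y\cup O')\ge\bar f(O)-\frac12\bar f(Y)\qquad\text{and}\qquad\bar f(O)\le\frac{|O|}2\bar f(Y)\le\frac k2\bar f(Y).
$$
For any $x_1,\dots,x_T\in P$, Lemma 4.3 now gives
$$
\begin{aligned}
\sum_tC_{f_t}(x_t,\mathbf 1_{O'})&\ge\Bigl(1-\frac1e\Bigr)\Bigl(\bar f(O)-\frac12\bar f(Y)\Bigr)+\frac1e\bar f(Y)\\
&=\Bigl(1-\frac1e\Bigr)\bar f(O)+\frac{3-e}{2e}\bar f(Y)\\
&\ge\Bigl(1-\frac1e+\frac{3-e}{ek}\Bigr)\bar f(O).
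\end{aligned}
$$
Since $(3-e)/e>1/10$, the samplers form the required cover.

By Lemma 4.1, Algorithm 2 makes at most $k+1$ steps, and each takes $O(n)$ time. The projection of a vector $z$ onto $P$ has coordinates $\min\{1,\max\{0,z(u)-\lambda w(u)\}\}$ on $U$, for the least $\lambda\ge0$ that meets the budget. We find $\lambda$ by sorting the at most $2n$ breakpoints. ∎

## 5 Proof of Theorem 3.4

Throughout this section, we let
$$
\theta=\frac{\delta^2}{8\ln(d/\delta)}\le\delta\qquad\text{and}\qquad m=\Bigl\lceil\frac d{\theta\delta}\Bigr\rceil .
$$
We build one sampler for each $Y\in\mathcal F$ with $|Y|\le m$. Such a set $Y$ is fixed in Sections 5.1–5.3.

### 5.1 Small elements and the exchange process

Let $B_i=1-w_i(Y)$. An element $u\notin Y$ is *small* if $Y+u$ is independent and $w_i(u)\le\theta B_i$ for all $i$. Let $U$ be the set of small elements. Let $\mathcal N$ be the matroid on $U$ in which $A$ is independent when $Y\cup A$ is independent in the given matroid. The domain of the sampler is
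$$
P=\{x\text{ in the polytope of }\mathcal N:\ \langle w_i,x\rangle\le(1-2\delta)B_i\text{ for all }i\},
$$
with coordinates outside $U$ equal to zero.

For $x\in P$, we compute by a fixed rule a distribution $\mu_x$ on independent sets of $\mathcal N$ with marginals $x$. An independent set $A$ of $\mathcal N$ is *safe* if $w_i(A)\le(1-\delta)B_i$ for all $i$.

> **Algorithm 3: Exchange$(x)$.** Start with $A=\emptyset$ at time $\delta$. At each point of a Poisson process on $[\delta,1]$ with intensity $n/z$ at time $z$, do the following.
>
> 1. If $A$ is safe, draw $I$ from $\mu_x$. Otherwise let $I=\emptyset$. Let $\pi=\pi_{A,I}$ be the map of Lemma 2.3 for $\mathcal N$.
> 2. List the *moves* $A\to A-\pi(u)+u$ for $u\in I$, and $A\to A-a$ for $a\in A\setminus\pi(I)$.
> 3. Perform at most one move, choosing each with probability $1/n$.

There are at most $|A\cup I|\le n$ moves, so step 3 is well defined. Each element of $A$ is removed by exactly one move, and each element of $I$ is inserted by exactly one move. A move with $\pi(u)=u$ counts as both. The expected number of Poisson points is $n\ln(1/\delta)$.

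Let $A_z$ be the set at time $z$. It is always independent in $\mathcal N$. Elements are inserted only into safe sets, and $\theta\le\delta$, so $w_i(A_z)\le B_i$ always holds. Hence $Y\cup A_z$ is feasible. The procedure $\mathrm{Play}(x)$ returns $Y\cup A_1$.

For a function $\Psi$ of the state, let $\mathcal L\Psi(A)$ be the expectation over $I$ of the sum of $\Psi(A')-\Psi(A)$ over all moves $A\to A'$. The state space is finite and the rates are continuous. So for any $\Psi_z$ that is continuously differentiable in $z$, the forward equation gives
$$
\frac d{dz}\mathbf E[\Psi_z(A_z)]=\mathbf E\Bigl[\partial_z\Psi_z(A_z)+\frac1z\mathcal L\Psi_z(A_z)\Bigr]. \tag{6}
$$

### 5.2 The process is usually safe

Let $s(z)$ be the probability that $A_z$ is safe.

**Lemma 5.1.** *For all $z\in[\delta,1]$, we have $s(z)\ge1-\delta$.*

*Proof.* Fix $i$, and write $w=w_i$ and $B=B_i$. It suffices to show that $\Pr[w(A_z)>(1-\delta)B]\le\delta/d$. If $B=0$, then small elements have weight zero and the claim is clear. Otherwise, put
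$$
\lambda=\frac\delta{4\theta B},\qquad b=2\lambda^2\theta B^2=\ln\frac d\delta,\qquad\zeta(A)=\lambda\bigl(w(A)-(1-2\delta)B\bigr),\qquad\Psi=e^\zeta .
$$
Let $\Delta$ denote the change in weight caused by a move. Then $|\Delta|\le\theta B$, so $\lambda|\Delta|\le1$. Summing over the moves,
$$
\sum\Delta=w(I)-w(A)\qquad\text{and}\qquad\sum\Delta^2\le\theta B\bigl(w(I)+w(A)\bigr).
$$
We have $w(A)\le B$. We also have $\mathbf E[w(I)]\le(1-2\delta)B$, whether or not $A$ is safe. Using $e^{\lambda\Delta}\le1+\lambda\Delta+\lambda^2\Delta^2$ and then the convexity of the exponential, we get
$$
\mathcal L\Psi(A)\le e^{\zeta(A)}\bigl(b-\zeta(A)\bigr)\le e^b-\Psi(A).
$$
By (6), the function $z\,(\mathbf E[\Psi(A_z)]-e^b)$ is nonincreasing. It starts below zero because $\Psi(\emptyset)\le1$. Hence $\mathbf E[\Psi(A_z)]\le e^b$ for all $z$.

If $w(A_z)>(1-\delta)B$, then $\zeta(A_z)>\lambda\delta B=2b$. By Markov's inequality, this has probability at most $e^{-b}=\delta/d$. ∎

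### 5.3 The linear bound

Let $A^{[z]}$ denote a random subset of $A$ that keeps each element independently with probability $z$. For $u\in U$, let $I_u$ be drawn from $\mu_x$ conditioned on containing $u$. If $x(u)=0$, let $I_u=\{u\}$. Define
$$
T_z(u)=Y\cup\bigl(A_z-\pi_{A_z,I_u}(u)\bigr)^{[z]}.
$$
This set does not contain $u$. If $A_z$ is safe, then $T_z(u)+u$ is feasible, by Lemma 2.3 and the smallness of $u$.

For a monotone submodular function $g$, we define
$$
\Phi^g(z)=\mathbf E\bigl[g(Y\cup A_z^{[z]})\bigr],\qquad q^g_z(u)=\mathbf E\bigl[\mathbb 1[A_z\text{ is safe}]\cdot g_{T_z(u)}(u)\bigr]\quad\text{for }u\in U,
$$
and $q^g_z(u)=0$ for $u\notin U$.

**Lemma 5.2.** *For $z\in[\delta,1]$ and $O'\subseteq U$, we have*

*(i) $\frac d{dz}\Phi^g(z)=\langle q^g_z,x\rangle$, and*

*(ii) $\langle q^g_z,\mathbf 1_{O'}\rangle\ge s(z)\,g(Y\cup O')-\Phi^g(z)$.*

*Proof.* (i) Let $\Psi_z(A)=\mathbf E[g(Y\cup A^{[z]})]$. For $u\notin A$, let $\omega(u,A)=\mathbf E[g_{Y\cup A^{[z]}}(u)]$. By multilinearity,
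$$
\Psi_z(A+u)-\Psi_z(A)=z\,\omega(u,A)\qquad\text{and}\qquad\partial_z\Psi_z(A)=\sum_{a\in A}\omega(a,A-a).
$$
View each move as a removal followed by an insertion. Every element of $A$ is removed by exactly one move, so the removals contribute $-z\,\partial_z\Psi_z(A)$ to $\mathcal L\Psi_z(A)$. In (6), this cancels the term $\partial_z\Psi_z(A)$.

The insertions contribute nothing if $A$ is not safe. If $A$ is safe, they contribute
$$
z\,\mathbf E_I\Bigl[\sum_{u\in I}\omega(u,A-\pi_{A,I}(u))\Bigr]=z\sum_{u\in U}x(u)\,\mathbf E_{I_u}\bigl[\omega(u,A-\pi_{A,I_u}(u))\bigr].
$$
Substituting this into (6) gives (i).

(ii) Couple the random subsets so that $T_z(u)\subseteq Y\cup A_z^{[z]}$ for all $u$. By submodularity, monotonicity and (1),
$$
\sum_{u\in O'}g_{T_z(u)}(u)\ge g(Y\cup O')-g(Y\cup A_z^{[z]}).
$$
Multiply by the indicator that $A_z$ is safe, take expectations, and use $g\ge0$. ∎

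We now define $\mathrm{Probe}(x)$. It draws $u\in E$, $z\in[\delta,1]$ and $\sigma\in\{+1,-1\}$ uniformly and independently, and it runs Algorithm 3 up to time $z$. If $u\notin U$ or $A_z$ is not safe, it returns $(Y,0)$. Otherwise, it chooses a set $T$ and a vector $v$ as follows.

- With probability $e^{z-1}$, it takes $T=T_z(u)$ and $v=2n(1-\delta)\,\sigma\,\mathbf 1_{\{u\}}$.
- With probability $1-e^{z-1}$, it takes $T=\emptyset$ and $v=2n(1-\delta)(1-c)\,\sigma\,\mathbf 1_{\{u\}}$.

It returns $(T+u,v)$ if $\sigma=+1$ and $(T,v)$ if $\sigma=-1$. All these sets are feasible, so this defines a sampler.

**Lemma 5.3.** *Let $f$ be monotone submodular with curvature at most $c$. Let $O'\subseteq U$ be such that $Y\cup O'\in\mathcal F$, and put $y=(1-2\delta)\mathbf 1_{O'}$. Then $y\in P$, and for every $x\in P$,*
$$
C_f(x,y)\ge\Bigl(1-\frac ce-4\delta\Bigr)f(Y\cup O').
$$

*Proof.* The set $O'$ is independent in $\mathcal N$ and $w_i(O')\le B_i$ for all $i$, so $y\in P$.

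Let $\ell$ be the linear function with $\ell(u)=(1-c)f_\emptyset(u)$, and let $g=f-\ell$. The function $g$ is submodular. It is monotone because $f_S(u)\ge f_{E-u}(u)\ge\ell(u)$ for $u\notin S$. It is nonnegative because $g(\emptyset)=f(\emptyset)\ge0$.

For $u\in U$, we have $q^\ell_z(u)=s(z)\ell(u)$ and $q_z^f=q_z^g+q_z^\ell$. Let $\bar s=\int_\delta^1s(z)\,dz$. By Lemma 5.1, $\bar s\ge(1-\delta)^2$. The definition of the probe gives, for $u\in U$,
$$
\begin{aligned}
\nabla_f(x)(u)&=\int_\delta^1\Bigl(e^{z-1}q^f_z(u)+(1-e^{z-1})s(z)\ell(u)\Bigr)dz\\
&=\int_\delta^1e^{z-1}q^g_z(u)\,dz+\bar s\,\ell(u).
\end{aligned}
$$

Put $X=\int_\delta^1e^{z-1}\Phi^g(z)\,dz$, and note that $\Phi^g(\delta)=g(Y)$. Lemma 5.2(i) for $g$ and integration by parts give
$$
\langle\nabla_f(x),x\rangle=\Phi^g(1)-e^{\delta-1}g(Y)-X+\bar s\,\langle\ell,x\rangle .
$$
Lemma 5.2(i) for $\ell$ gives
$$
\mathrm{val}_f(x)=\Phi^g(1)+\Phi^\ell(1)=\Phi^g(1)+\ell(Y)+\bar s\,\langle\ell,x\rangle .
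$$
Hence
$$
\mathrm{val}_f(x)-\langle\nabla_f(x),x\rangle\ge\ell(Y)+\frac1eg(Y)+X. \tag{7}
$$

Write $\tilde O=Y\cup O'$. By Lemmas 5.1 and 5.2(ii), and since $X\ge0$ and $e^{\delta-1}\le1/e+\delta$,
$$
\begin{aligned}
\langle\nabla_f(x),y\rangle&\ge(1-2\delta)(1-\delta)(1-e^{\delta-1})\,g(\tilde O)-X+(1-2\delta)\,\bar s\,\ell(O')\\
&\ge\Bigl(1-\frac1e-4\delta\Bigr)g(\tilde O)-X+(1-4\delta)\,\ell(O').
\end{aligned}\tag{8}
$$
Adding (7) and (8), we obtain
$$
C_f(x,y)\ge\Bigl(1-\frac1e-4\delta\Bigr)f(\tilde O)+\frac1e\bigl(\ell(\tilde O)+g(Y)\bigr).
$$
Finally, $\ell(\tilde O)\ge(1-c)(f(\tilde O)-f(\emptyset))$ by (1), and $g(Y)\ge f(\emptyset)$. Thus $\ell(\tilde O)+g(Y)\ge(1-c)f(\tilde O)$, and the lemma follows. ∎

### 5.4 Putting things together

*Proof of Theorem 3.4.* There are at most $(n+1)^m$ samplers, and $m=O(d\,\delta^{-3}\log(d/\delta))$. The algorithmic claims follow from Lemma 2.3 and the facts on matroid polytopes in Section 2. We set $\tau=1-2\delta$.

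Fix $f_1,\dots,f_T$ and $O\in\mathcal F$, and let $\bar f=\sum_tf_t$. If $|O|\le m$, take $Y=O$. Otherwise, take $Y$ from Lemma 2.1 applied to $\bar f$. In both cases, let $O'$ be the set of elements of $O\setminus Y$ that are small with respect to $Y$.

Every other element $o\in O\setminus Y$ has $w_i(o)>\theta B_i$ for some $i$. Since $w_i(O\setminus Y)\le B_i$ for all $i$, there are at most $d/\theta$ such elements. Each has $\bar f_Y(o)\le\bar f(O)/m$. By submodularity,
$$
\bar f(Y\cup O')\ge\Bigl(1-\frac d{\theta m}\Bigr)\bar f(O)\ge(1-\delta)\bar f(O).
$$
Let $y=(1-2\delta)\mathbf 1_{O'}$, and note that $1-c/e-4\delta>0$. For any $x_1,\dots,x_T\in P$, Lemma 5.3 gives
$$
\sum_tC_{f_t}(x_t,y)\ge\Bigl(1-\frac ce-4\delta\Bigr)(1-\delta)\bar f(O)\ge\Bigl(1-\frac ce-5\delta\Bigr)\bar f(O).\qquad∎
$$

If $w_i(u)\le\theta$ for all $i$ and $u$, then the sampler for $Y=\emptyset$ is a cover by itself. In that case the regret in Theorem 1.2 becomes $O(kn^3\log n/\epsilon^2)$, for any number $d$ of constraints.

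## 6 Repeated Influence Maximization

In this section, we apply our results to an advertiser who runs one campaign per round and has a fixed budget for each campaign. Seeding a vertex $u$ of a network costs $w(u)$, and influence then spreads by the independent cascade model. The edges and their probabilities are unknown, and an adversary may change them between rounds. The advertiser observes only the fraction $R_t$ of vertices that become active.

The expected fraction of active vertices is a monotone submodular function of the seed set [11], and $R_t$ is an unbiased observation of it in $[0,1]$. Theorem 1.1 therefore gives the following.

**Corollary 6.1.** *There is a polynomial-time strategy for repeated influence maximization that meets the budget in every round and has $(1-1/e)$-regret $O(k^3n^6\log n)$.*

A better ratio is possible in the bipartite model, whose curvature was bounded for the offline problem in [28]. Here $E$ is a set of channels and $V$ is a set of customers. In round $t$, a chosen channel $u$ activates each neighboring customer $b$ independently with probability $p_t(u,b)$. Let $\Gamma(b)$ be the set of neighbors of $b$. The expected fraction of active customers is
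$$
f_t(S)=\frac1{|V|}\sum_{b\in V}\Bigl(1-\prod_{u\in S\cap\Gamma(b)}(1-p_t(u,b))\Bigr).
$$

**Corollary 6.2.** *Suppose that $p_t(u,b)\le p$ and $|\Gamma(b)|\le r$ for known $p<1$ and $r\ge1$. Under a matroid constraint and a fixed number of budgets, and for every fixed $\epsilon>0$, there is a strategy that runs in expected polynomial time, plays only feasible sets, and has regret $\mathrm{poly}(n)$ at the ratio*
$$1-\frac1e+\frac{(1-p)^{r-1}}e-\epsilon .$$

*Proof.* For every channel $u$,
$$
f_t(E)-f_t(E-u)=\frac1{|V|}\sum_{b:\,u\in\Gamma(b)}p_t(u,b)\prod_{u'\in\Gamma(b)-u}(1-p_t(u',b))\ge(1-p)^{r-1}f_t(\{u\}).
$$
Thus $f_t$ has curvature at most $1-(1-p)^{r-1}$, and Theorem 1.2 applies. ∎

## References

[1] R. A. Brualdi. Comments on bases in dependence structures. *Bull. Austral. Math. Soc.*, 1969.

[2] C. Chekuri, J. Vondrák, and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*, 2010.

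[3] M. Feldman, Z. Nutov, and E. Shoham. Practical budgeted submodular maximization. *Algorithmica*, 2023.

[4] Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM J. Comput.*, 2014.

[5] Y. Freund and R. E. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. Syst. Sci.*, 1997.

[6] A. Ganz Rozenman, A. Kulik, R. Schwartz, and M. Singh. A Poisson process for submodular maximization. arXiv:2605.03071.

[7] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[8] A. Gupta, V. Nagarajan, and R. Ravi. Robust and MaxMin optimization under matroid and knapsack uncertainty sets. arXiv:1012.4962.

[9] N. Harvey, C. Liaw, and T. Soma. Improved algorithms for online submodular maximization via first-order regret bounds. *NeurIPS*, 2020.

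[10] R. Iyer, S. Jegelka, and J. Bilmes. Curvature and optimal algorithms for learning and minimizing submodular functions. *NIPS*, 2013.

[11] D. Kempe, J. Kleinberg, and É. Tardos. Maximizing the spread of influence through a social network. *KDD*, 2003.

[12] A. Kulik, T. Oliveira, R. Schwartz, and M. Singh. If it is good then drop it – a spiteful Poisson process for submodular maximization. arXiv:2608.05062.

[13] A. Kulik, R. Schwartz, and H. Shachnai. A refined analysis of submodular greedy. *Oper. Res. Lett.*, 2021.

[14] A. Kulik, H. Shachnai, and T. Tamir. Approximations for monotone and nonmonotone submodular maximization with knapsack constraints. *Math. Oper. Res.*, 2013.

[15] G. L. Nemhauser and L. A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. *Math. Oper. Res.*, 1978.

[16] G. Nie, Y. Y. Nadew, Y. Zhu, V. Aggarwal, and C. J. Quinn. A framework for adapting offline algorithms to solve combinatorial multi-armed bandit problems with bandit feedback. arXiv:2301.13326.

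[17] I. Nikolaou and E. Terzi. Efficient online submodular maximization with bandit feedback. arXiv:2611.11808.

[18] M. Pedramfar and V. Aggarwal. From linear to linearizable optimization. *NeurIPS*, 2024.

[19] C. J. Quinn and V. Aggarwal. Approximation regret for combinatorial bandits via feasible linearizations. arXiv:2612.26992.

[20] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[21] M. Streeter and D. Golovin. An online algorithm for maximizing submodular functions. *NIPS*, 2008.

[22] M. Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. *Oper. Res. Lett.*, 2004.

[23] M. Sviridenko, J. Vondrák, and J. Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. *SODA*, 2015.

[24] J. Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM J. Comput.*, 2013.

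[25] Z. Wan, J. Zhang, W. Chen, X. Sun, and Z. Zhang. Bandit multi-linear DR-submodular maximization and its applications on adversarial submodular bandits. *ICML*, 2023.

[26] Z. Wan and Z. Zhang. Bandit submodular maximization under matroid constraints: Learning compressed exchange policy. arXiv:2608.24627.

[27] G. Yaroslavtsev, S. Zhou, and D. Avdiukhin. "Bring your own greedy"+max: Near-optimal 1/2-approximations for submodular knapsack. *AISTATS*, 2020.

[28] Y. Yoshida. Maximizing a monotone submodular function with a bounded curvature under a knapsack constraint. *SIAM J. Discrete Math.*, 2019.

[29] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.

[30] *The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints*, Section 10. arXiv:2612.50790.
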